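\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\Xs}{X^\star}
\newcommand{\mb}{\bar m}
\newcommand{\tb}{\bar\vartheta}

\begin{document}

\title{On the tightness threshold of the $k$-means SDP\\ for Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Peng--Wei SDP relaxation of $k$-means is often tight on random data. We determine when it recovers the clusters of a mixture of $k$ spherical Gaussians in $\RR^m$ with $n$ points each. For all $k$, $m$ and $n$, we give an explicit expression for the separation between centers that is needed, with upper and lower bounds that match up to an absolute constant. Earlier guarantees require a separation of order at least $\sqrt k$. We show that this is necessary in high dimension, whereas in a range of moderate dimensions the threshold is $(2+o(1))k^{1/4}$. We also show that the relaxation attains the information-theoretic threshold, with its sharp constant, for many more clusters than was known.
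\end{abstract}

\section{Introduction}

Given points $x_1,\ldots,x_N\in\RR^m$, the $k$-means problem asks for a partition into $k$ clusters that minimizes the total squared distance from the points to the centroids of their clusters. The problem is NP-hard~\cite{Aloise}. In practice it is attacked with Lloyd's algorithm~\cite{Lloyd}, which offers no evidence that the partition it returns is optimal.

Convex relaxations can supply such evidence. The best known one is the following semidefinite program (SDP) of Peng and Wei~\cite{PW}, in which $D_{ij}=\|x_i-x_j\|^2$:
\begin{equation}\label{eq.sdp}
\text{minimize}\quad\langle D,X\rangle\qquad\text{subject to}\quad \Tr(X)=k,\quad X1=1,\quad X\geq0,\quad X\succeq0.
\end{equation}
A partition $A_1,\ldots,A_k$ gives the feasible point $\sum_a|A_a|^{-1}1_{A_a}1_{A_a}^\top$, whose objective value is twice its $k$-means cost. If such a point solves \eqref{eq.sdp}, the relaxation is called tight, and it has then both found an optimal partition and proved it optimal. This paper determines how far apart Gaussian clusters must be for that to happen.

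\subsection{Tightness of the relaxation for planted clusters}

The first results of this kind concern points drawn from $k$ unit balls. Awasthi et al.~\cite{ABC} proved tightness when the centers are at distance $2\sqrt2(1+1/\sqrt m)$. Iguchi, Mixon, Peterson and Villar~\cite{IMPV,IMPV2} introduced a dual certificate with rank-one blocks, which works at distance $2+k^2/m$. Later work turned to the standard statistical model of clustering.

\begin{definition}[$(\gamma,n)$-Gaussian mixture model]
Let $k,n\geq2$ and $N=kn$, and let $\gamma_1,\ldots,\gamma_k\in\RR^m$. Each index $i\in\{1,\ldots,N\}$ has a label $a(i)\in\{1,\ldots,k\}$, and each label is used $n$ times. The data are $x_i=\gamma_{a(i)}+g_i$, where the $g_i$ are iid $\mathcal N(0,I_m)$.
\end{definition}

Put $\Delta_{ab}=\|\gamma_a-\gamma_b\|$, and let $\Delta$ and $\Delta_+$ be the smallest and largest of these distances over $a\neq b$. The planted partition corresponds to $\Xs=\frac1n\sum_a1_a1_a^\top$, where $1_a$ is the indicator of cluster $a$. We say that an event holds with high probability (whp) if its probability tends to $1$ as $N\to\infty$, uniformly in $k$, $n$, $m$ and $\gamma$.

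Table~\ref{table} lists the known guarantees. The benchmark is
\[
\Delta_0^2:=4\log N\bigg(1+\sqrt{1+\frac{m}{n\log N}}\bigg).
\]
Ndaoud~\cite{Ndaoud} identified $\Delta_0$ as the information-theoretic threshold for exact recovery of two symmetric clusters. Chen and Yang~\cite{CY} extended this to $k\lesssim\log N/\log\log N$, and used the certificate of \cite{IMPV} to show that \eqref{eq.sdp} attains the threshold in that range. For general $k$, exact minimization of the $k$-means objective succeeds once $\Delta\gtrsim\Delta_0$~\cite{EGV}. In contrast, the earlier guarantees for the SDP all require $\Delta^2\gtrsim k$. As noted in \cite{GV,LLLSW}, this is worse than the requirement of the spectral method of Vempala and Wang~\cite{VW}. To our knowledge, it has remained open whether the loss is due to the analysis or to the relaxation.

\begin{table}[t]
\begin{center}\small
\begin{tabular}{llll}\hline
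\textbf{Method}&\textbf{Sufficient value of $\Delta^2$}&\textbf{Scope}&\textbf{Reference}\\ \hline\hline
Exact $k$-means&$C\Delta_0^2$&not polynomial time&\cite{EGV}\\ \hline
Spectral&$C(\sqrt{k\log N}+\log N)$&large samples&\cite{VW}\\ \hline
$k$-means SDP&$Ck^2$&center estimation&\cite{MVW}\\
&$C(k+\log N)$&large samples&\cite{LLLSW}, see also \cite{FC}\\
&$C(\Delta_0^2+k+\sqrt{mk/n})$&all $k,m,n$&\cite{Royer,GV}\\
&$(1+\epsilon)\Delta_0^2$&$k\leq c_\epsilon\log N/\log\log N$&\cite{CY}\\
&$(1+\epsilon)\Delta_0^2+C_\epsilon\vartheta$&all $k,m,n$; optimal order&Theorem~\ref{thm.main}\\ \hline
\end{tabular}
\end{center}
\caption{\label{table}Recovery guarantees, specialized to the $(\gamma,n)$-Gaussian mixture model. Several of the earlier results also allow more general noise or unequal cluster sizes.}
\end{table}

We answer this question in every regime. Define
\[
d:=\min\{k,m\},\qquad q(t):=\frac{\log k}{\log(e+t/\log k)},\qquad \Lambda:=\log\Big(e+\frac nk\Big),
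\]
and let $\vartheta=\vartheta(k,m,n):=\log k+\vartheta_1+\vartheta_2+\vartheta_3$, where
\[
\vartheta_1:=\sqrt{d\,q(d)},\qquad
\vartheta_2:=\min\Big\{k,\sqrt{m/\Lambda}\Big\},\qquad
\vartheta_3:=\sqrt{m\log(1+k/n)}.
\]

\begin{theorem}[Main result]\label{thm.main}
There is an absolute constant $c>0$, and for each $\epsilon\in(0,1/4]$ a constant $C_\epsilon$, such that the following hold in the $(\gamma,n)$-Gaussian mixture model.
\begin{itemize}
\item[(a)] If $\Delta^2\geq(1+\epsilon)\Delta_0^2+C_\epsilon\vartheta$, then for every configuration of centers with separation $\Delta$, whp $\Xs$ is the unique solution of \eqref{eq.sdp}.
\item[(b)] If $\Delta^2\leq\max\{(1-\frac1n-\epsilon)\Delta_0^2,\ c\vartheta\}$, then for some configuration of centers with separation $\Delta$, whp $\Xs$ is not a solution of \eqref{eq.sdp}.
\end{itemize}
In particular, the exact recovery threshold of the relaxation is $\Delta^2\asymp\Delta_0^2+\vartheta$.
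\end{theorem}

For example, when $k\leq n$, the quantity $\vartheta$ passes through four phases as the dimension grows:
\[
\vartheta\asymp
\begin{cases}
\sqrt{m\,q(m)}&\text{if }\log k\leq m\leq k,\\
\sqrt k&\text{if }k\leq m\leq k\Lambda,\\
\sqrt{m/\Lambda}&\text{if }k\Lambda\leq m\leq k^2\Lambda,\\
k+\sqrt{mk/n}&\text{if }m\geq k^2\Lambda.
\end{cases}
\]
Thus the dependence on $k$ in \cite{Royer,GV} is optimal in the last phase, and it can be improved in the other three. Part (a) also shows that the SDP succeeds at separation $(1+o(1))\Delta_0$ whenever $\vartheta=o(\Delta_0^2)$. This covers $k=o(\log N)$ in every dimension, $k=o(\log^2N)$ if $m=o(\log^3N)$, and every polylogarithmic $k$ if $m=o(\log^2N)$. In the range $\Delta_0^2\ll\Delta^2\ll\vartheta$, on the other hand, the planted partition minimizes the $k$-means objective by \cite{EGV}, so part (b) gives a true integrality gap.

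The term $\vartheta$ alone is the threshold for approximate recovery. Write $i\not\sim j$ if $a(i)\neq a(j)$, and let
\[
\off(X):=\sum_{i\not\sim j}X_{ij}.
\]
The entries of a feasible $X$ sum to $N$, so $\off(X)/N$ is the fraction of its mass that is misplaced.

\begin{theorem}\label{thm.approx}
There are absolute constants $C,c>0$ such that the following hold when $m\geq\log N$.
\begin{itemize}
\item[(a)] Suppose $\Delta^2\geq C\vartheta$, and put $\sigma:=\Delta^4/(\Delta^2+2m/n)$. With probability at least $1-e^{-c\sigma}-o(1)$, every solution of \eqref{eq.sdp} satisfies $\off(X)\leq e^{-c\sigma}N$.
\item[(b)] Suppose $k\geq C$ and $\Delta_+^2\leq c\vartheta$. Then whp every solution of \eqref{eq.sdp} satisfies $\off(X)\geq cN$.
\end{itemize}
\end{theorem}

In the second phase we find the constant as well. The next result gives a sharp threshold when the centers are nearly equidistant.

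\begin{theorem}\label{thm.sharp}
Fix $\epsilon\in(0,1)$, and suppose that $\log^2N=o(k)$, $k=o(m)$ and $m=o(k\Lambda)$. If $\Delta\geq(2+\epsilon)k^{1/4}$, then with probability $1-o(1)$, $\Xs$ is the unique solution of \eqref{eq.sdp}. If $\Delta_+\leq(2-\epsilon)k^{1/4}$, then with probability $1-o(1)$, $\Xs$ is not a solution.
\end{theorem}

Theorems~\ref{thm.main}(a), \ref{thm.approx} and \ref{thm.sharp} remain true, with the same proofs, if the constraints $X_{ii}=1/n$ are added to \eqref{eq.sdp}. This gives the relaxation of Amini and Levina~\cite{AL} studied in \cite{FC,LLLSW}. Our lower bounds involving $\vartheta$ concern these relaxations and not all efficient algorithms. Up to logarithmic factors, $\vartheta_3$ agrees with the low-degree lower bound of \cite{EGV} in high dimension, but with polynomially many samples other algorithms can cluster far below $\vartheta_1$~\cite{LL}. See \cite{CV} for recent work on the computational limits.

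Like \cite{ABC,IMPV}, we prove tightness with a dual certificate. The idea of using the multiplier of the constraint $X\geq0$ to offset inner products between different clusters goes back to \cite{ABC}. Our multiplier is a nonlinear function of the noise, built from Mehler's kernel at real and imaginary parameters. For the lower bounds, we use related kernels to build feasible points that fit the noise better than the planted partition does.

Section~\ref{sec.background} reduces tightness to a question about the noise and lists the results we quote. Section~\ref{sec.dual} constructs the certificate, and Section~\ref{sec.primal} constructs the competing feasible points. Section~\ref{sec.proofs} proves the three theorems.

\section{Background}\label{sec.background}

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line, $N$ is large, and the norm of a matrix is its spectral norm. We have $q(t)\leq\log k$ for all $t$, $q(t)\geq c$ for $t\leq k$, and $q(t)\leq C$ for $t\geq k$. Bernoulli's inequality gives $n\log(1+k/n)\geq\log(1+k)$ and $n\log(1+k)\geq\log N$, and hence
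\begin{equation}\label{eq.elem}
\vartheta_3\geq\sqrt{m\log k/n},\qquad n\vartheta_3\geq\sqrt{m\log N}.
\end{equation}
Each of $\vartheta_1,\vartheta_2,\vartheta_3$ is at most $C\sqrt{m\log k}$, so
\begin{equation}\label{eq.lowdim}
\vartheta\leq C\sqrt{\log k\log N}\qquad\text{if }m\leq\lceil\log N\rceil.
\end{equation}

Let $G_{ij}=\langle g_i,g_j\rangle$ and $P=I-\Xs$. Let $c_a$ be the centroid of cluster $a$, and put $r_i=x_i-c_{a(i)}$. For $i$ in cluster $a$ and $j$ in cluster $b\neq a$, define
\[
h_{ab}:=\|c_a-c_b\|,\qquad \xi_{ib}:=\frac{\langle r_i,c_b-c_a\rangle}{h_{ab}},\qquad H_{ij}:=h_{ab}^2-2h_{ab}(\xi_{ib}+\xi_{ja}).
\]
We divide matrices into blocks according to the clusters, and write $W^\circ$ for $W$ with its diagonal blocks set to zero. The following lemma is the form of weak duality that we use.

\begin{lemma}\label{lem.det}
Let $X$ be feasible in \eqref{eq.sdp}.
\begin{itemize}
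\item[(a)] $\Tr(PXP)=\off(X)/n$, and $\off(X)=0$ only if $X=\Xs$.
\item[(b)] $\langle D,X-\Xs\rangle=\sum_{i\not\sim j}H_{ij}X_{ij}-2\langle G,PXP\rangle$.
\item[(c)] If $W=W^\circ$ is symmetric, $G+W\preceq zI$, and all entries of $PWP$ are at least $-\beta$, then $\langle G,PXP\rangle\leq(z/n+\beta)\off(X)$.
\item[(d)] If $S=S^\circ$ is symmetric and nonnegative with row sums at most $\omega n$, then $\langle S,X\rangle\leq3\omega\off(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Tr(PXP)=k-\langle\Xs,X\rangle=k-(N-\off(X))/n=\off(X)/n$. If this vanishes, then $PX=0$, and $X$ is block diagonal with unit column sums. Hence $X=\Xs X=\Xs$. This proves (a).

Set $H_{ij}=0$ in the diagonal blocks. Then $D_{ij}=H_{ij}+\|r_i\|^2+\|r_j\|^2-2(PGP)_{ij}$, and (b) follows from $X1=\Xs1=1$ and $P\Xs=0$.

For (c), note that $\langle G,PXP\rangle\leq z\Tr(PXP)-\langle PWP,X\rangle$ and that $PWP$ has zero diagonal blocks.

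Finally, for any symmetric $W$ and any $i\in a$, $j\in b$,
\begin{equation}\label{eq.PWP}
(PWP)_{ij}=W_{ij}-\frac1n\sum_{j'\in b}W_{ij'}-\frac1n\sum_{i'\in a}W_{ji'}+\frac1{n^2}\sum_{i'\in a,\,j'\in b}W_{i'j'}.
\end{equation}
Thus $(PSP)_{ij}\geq S_{ij}-2\omega$. Since $PSP$ has zero diagonal blocks and $\langle PSP,X\rangle\leq\|S\|\Tr(PXP)\leq\omega\off(X)$, we get (d).
\end{proof}

We will need three results from the literature.

\begin{theorem}\label{thm.quoted}\mbox{}
\begin{itemize}
\item[(a)] \textbf{A necessary condition}~\cite[Theorem~3.3]{LLLSW}. Let $R_t$ be the matrix with rows $r_i$, $i\in t$. If $\Xs$ solves \eqref{eq.sdp}, then for all $a\neq b$ and $i\in a$,
\[
h_{ab}\geq\xi_{ib}+\Big(\xi_{ib}^2+\frac2n\max_t\|R_t\|^2\Big)^{1/2}.
\]
\item[(b)] \textbf{Decoupling}~\cite{dlPMS}. Let $(g_i')$ be an independent copy of the independent sequence $(g_i)$, and let the functions $f_{ij}$ take values in a Banach space. Then for all $t>0$,
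\[
\Pr\Big(\Big\|\sum_{i\neq j}f_{ij}(g_i,g_j)\Big\|\geq t\Big)\leq C\Pr\Big(C\Big\|\sum_{i\neq j}f_{ij}(g_i',g_j)\Big\|\geq t\Big).
\]
\item[(c)] \textbf{Sample covariance}~\cite[Theorem~1]{Tik}. Let $y_1,\ldots,y_s\in\RR^p$ be iid and centered with identity covariance. Suppose $s\geq2p$ and $\EE\langle y_1,v\rangle^4\leq B$ for all unit $v$. With probability at least $1-1/p$,
\[
\Big\|\frac1s\sum_iy_iy_i^\top-I\Big\|\leq C\Big(\frac1s\max_i\|y_i\|^2+\sqrt{\frac{Bp}s}\,\log^4\frac sp\Big).
\]
\end{itemize}
\end{theorem}

Let $\phi_\alpha$ be the orthonormal Hermite polynomials for $\mathcal N(0,I_m)$, and put $Z_\ell(x,y)=\sum_{|\alpha|=\ell}\phi_\alpha(x)\phi_\alpha(y)$. Then $Z_0=1$ and $Z_1(x,y)=\langle x,y\rangle$. Mehler's formula states that for complex $\rho$ with $|\rho|<1$,
\begin{equation}\label{eq.mehler}
M_\rho(x,y):=\sum_{\ell\geq0}\rho^\ell Z_\ell(x,y)=(1-\rho^2)^{-m/2}\exp\bigg(\frac{2\rho\langle x,y\rangle-\rho^2(\|x\|^2+\|y\|^2)}{2(1-\rho^2)}\bigg).
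\end{equation}
For real $\rho$, the function $M_\rho(x,\cdot)$ is the density of $\mathcal N(\rho x,(1-\rho^2)I)$ with respect to $\mathcal N(0,I)$. Hypercontractivity states that a polynomial $f$ of degree $\ell$ in Gaussian variables satisfies $\|f\|_{L^p}\leq(p-1)^{\ell/2}\|f\|_{L^2}$ for $p\geq2$. See \cite{Janson} for these facts. Lastly, the Marcinkiewicz--Zygmund inequality shows that for iid variables $\zeta_1,\ldots,\zeta_s$ and $2\leq p\leq10$,
\begin{equation}\label{eq.MZ}
\Pr\Big(\Big|\frac1s\sum_j\zeta_j-\EE\zeta_1\Big|>t\Big)\leq C\bigg(\frac{\|\zeta_1\|_{L^p}}{t\sqrt s}\bigg)^p.
\end{equation}

\section{Finding a dual certificate}\label{sec.dual}

We seek a matrix $W$ that makes $z/n+\beta$ small in Lemma~\ref{lem.det}(c). When $m\ll N$, the nonzero eigenvalues of $G$ are close to $N$, so $W=0$ gives $z/n\approx k$. This is the source of the condition $\Delta^2\gtrsim k$. The choice $W=-G^\circ$ removes these eigenvalues, but makes $\beta$ about as large as the largest inner product between two noise vectors. We will instead use kernels that are bounded below and whose Hermite expansions begin with $-Z_1$. The higher terms of the expansion then determine $z$.

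For a kernel $F$, let $[F]$ be the $N\times N$ matrix with entries $F(g_i,g_j)$ for $i\neq j$ and with zero diagonal. Put
\[
\mb:=\max\{m,\lceil\log N\rceil\},\qquad\tb:=\vartheta(k,\mb,n),\qquad\nu_\ell:=(1+\mb/\ell)^\ell.
\]
By the $\chi^2$ tail bound, with probability at least $1-1/N$,
\begin{equation}\label{eq.norms}
\|g_i\|^2\leq m+7\sqrt{\mb\log N}\leq8\mb\qquad\text{for all }i.
\end{equation}

Our first task is to bound $[Z_\ell]$. Norms of random kernel matrices are studied in \cite{FM}, and by decoupling in \cite{KRM}. We cannot afford logarithmic factors, and we remove them by bounding the tail of $\|[Z_\ell]\|$ in terms of itself.

\begin{lemma}\label{lem.hermite}
There is an absolute constant $A\geq1$ such that whp, for all $\ell\geq1$,
\begin{equation}\label{eq.hermite}
\|[Z_\ell]\|\leq A^\ell\big(N+\sqrt{N\nu_\ell}\big)\qquad\text{and}\qquad[Z_\ell]\succeq-A^\ell\sqrt{N\nu_\ell}\,I.
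\end{equation}
\end{lemma}

\begin{proof}
If $\|x\|^2\leq8\mb$ and $0<\rho\leq1/2$, then $\rho^\ell Z_\ell(x,x)\leq M_\rho(x,x)\leq e^{9\rho\mb}$. Taking $\rho=\ell/(2\ell+2\mb)$ gives
\begin{equation}\label{eq.diag}
Z_\ell(x,x)\leq C^\ell\nu_\ell.
\end{equation}
Fix $\ell$, let $T=A_0^\ell(N+\sqrt{N\nu_\ell})$ for a large constant $A_0$, and put $p(t)=\Pr(\|[Z_\ell]\|\geq tT)$. The constants $C$ below do not depend on $A_0$. Since $\EE Z_\ell(g_1,g_2)^2=\binom{m+\ell-1}{\ell}\leq e^\ell\nu_\ell$, Markov's inequality for the squared Frobenius norm gives
\begin{equation}\label{eq.markov}
p(t)\leq2^{-\ell}N/t^2.
\end{equation}
We claim that
\begin{equation}\label{eq.recursion}
p(t)\leq C\big(p(t^2)+1/N\big)\qquad\text{for }t\geq1.
\end{equation}

Let $g_1',\ldots,g_{2N}'$ be fresh Gaussian vectors, and let $V$ be the $2N\times N$ matrix with entries $V_{ij}=Z_\ell(g_i',g_j)$. Given $g_i'$, the entries of the row $V_i$ are iid, with $\EE V_{ij}^2=Z_\ell(g_i',g_i')$ and $\|V_{ij}^2\|_{L^4}\leq7^\ell Z_\ell(g_i',g_i')$. By \eqref{eq.diag} and \eqref{eq.MZ} with $p=4$, we get $\max_i\|V_i\|^2\leq C^\ell N\nu_\ell$ with probability $1-C/N$.

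Now condition on $g_1,\ldots,g_N$. The rows $V_i$ are then iid and centered, with covariance matrix $\Sigma=(Z_\ell(g_j,g_{j'}))_{j,j'}$. Outside an event of probability $p(t^2)+1/N$, we have $\|\Sigma\|\leq C^\ell\nu_\ell+t^2T$. Put $\lambda^2=3^\ell\|\Sigma\|$, so that $\|\langle V_i,v\rangle\|_{L^4}\leq\lambda$ for unit $v$ by hypercontractivity. Let $U$ have independent $\mathcal N(0,\lambda^2I-\Sigma)$ rows. Theorem~\ref{thm.quoted}(c) applies to the rows of $(V+U)/\lambda$ with $B\leq C$, and $\|U\|\leq C\lambda\sqrt N$ with probability $1-e^{-N}$. Therefore, outside an event of total probability $p(t^2)+C/N$,
\[
\|V\|\leq C\Big(\lambda\sqrt N+\max_i\|V_i\|\Big)\leq C^\ell\Big(\sqrt{N\nu_\ell}+t\sqrt{NT}\Big)\leq2C^\ell A_0^{-\ell/2}\,tT.
\]
The decoupled version of $[Z_\ell]$ is the top half of $V$ with its diagonal removed, so its norm is at most $2\|V\|$. For $A_0$ large, Theorem~\ref{thm.quoted}(b) gives \eqref{eq.recursion}.

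Start at $t=2$, apply \eqref{eq.recursion} $\lceil\log_2\log_2N\rceil$ times, and finish with \eqref{eq.markov}. This yields $p(2)\leq(\log N)^C/N$. Use this bound for $\ell\leq2\log_2N$ and \eqref{eq.markov} for larger $\ell$. A union bound shows that whp $\|[Z_\ell]\|\leq2T$ for all $\ell$. This proves the first inequality, and also the second when $\nu_\ell\geq N$. When $\nu_\ell\leq N$, the second follows from $\Sigma\succeq0$ and \eqref{eq.diag}.
\end{proof}

Let $\mathcal E$ be the event that \eqref{eq.norms} and \eqref{eq.hermite} hold. Since $\nu_\ell\leq2^\ell(1+\mb^\ell/\ell!)$, the Cauchy--Schwarz inequality shows that for $0<\rho\leq1/(4A)$,
\begin{equation}\label{eq.series}
\sum_{\ell\geq1}(A\rho)^\ell\sqrt{\nu_\ell}\leq\Big(\sum_{\ell\geq1}(2A^2\rho^2)^\ell\nu_\ell\Big)^{1/2}\leq2\big(e^{4A^2\rho^2\mb}-1\big)^{1/2}.
\end{equation}
Our first kernel is $M_\rho$ with real $\rho$. It is positive, and its row averages concentrate.

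\begin{lemma}\label{lem.real}
There is an absolute constant $c_0>0$ such that the following hold for real $\rho$ with $\rho^2\mb\leq c_0\log N$. We have $\|M_\rho(g_1,g_2)\|_{L^4}\leq N^{1/100}$, and whp all row sums of $[M_\rho]$ are at most $2N$. If $k\leq n$, then whp $\frac1n\sum_{j\in b}[M_\rho]_{ij}=1+o(1)$, uniformly in $i$ and $b$.
\end{lemma}

\begin{proof}
We have $\rho^2\leq c_0$, and $0<M_\rho(x,y)\leq\exp(\rho^2m+\rho'\langle x,y\rangle)$ with $\rho'=\rho/(1-\rho^2)$. The first claim follows from $\EE e^{4\rho'\langle g_1,g_2\rangle}=(1-16\rho'^2)^{-m/2}$. If $\|x\|^2\leq8\mb$, then $M_\rho(x,g_j)$ has mean $1$ and $L^{10}$ norm at most $e^{C\rho^2\mb}\leq N^{1/100}$. By \eqref{eq.MZ}, an average of at least $\sqrt N/2$ such terms is within $N^{-1/100}$ of $1$, except with probability $CN^{-2.3}$. Apply this with $x=g_i$, and take a union bound over the at most $N^2$ averages in question.
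\end{proof}

Our second kernel is a bounded substitute for the inner product. At an imaginary parameter, $M_\rho$ oscillates in $\langle x,y\rangle$. We differentiate it numerically at $\rho=0$, using the classical finite difference formula on a staggered grid.

\begin{lemma}\label{lem.clip}
For each integer $1\leq L\leq\mb$, there is a real symmetric kernel $F_L$ such that on $\mathcal E$,
\[
\max_{i,j}|F_L(g_i,g_j)|\leq C\sqrt{L\mb},\qquad
\|[F_L]-[Z_1]\|\leq\sqrt{L\mb}\,e^{-10L}\Big(N(L/\mb)^L+\sqrt N\Big).
\]
\end{lemma}

\begin{proof}
For $1\leq j\leq L$, put $t_j=2j-1$ and $w_j=t_j^{-1}\prod_{i\neq j}t_i^2/(t_i^2-t_j^2)$. By Lagrange interpolation at the nodes $t_j^2$, the sum $\sum_jw_jt_j^\ell$ equals $1$ for $\ell=1$ and $0$ for $\ell=3,5,\ldots,2L-1$. Moreover, $\prod_{i\neq j}|t_i^2-t_j^2|=4^{L-1}(L-j)!\,(L+j-1)!/t_j$ and $w_1\leq\prod_{t\geq2}(1-t^{-2})^{-1}=2$. Therefore
\begin{equation}\label{eq.weights}
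|w_j|=\frac{w_1}{t_j^2}\prod_{i=1}^{j-1}\frac{L-i}{L+i}\leq\frac2{t_j^2}\exp\Big(-\frac{t_j^2-1}{4L}\Big).
\end{equation}
Let $u=\eta/\sqrt{L\mb}$ for a small constant $\eta$, and define
\[
F_L:=\frac1u\sum_{j=1}^Lw_j\operatorname{Im}M_{\sqrt{-1}\,ut_j}.
\]
By \eqref{eq.mehler} and \eqref{eq.norms}, the $j$th Mehler kernel has modulus at most $e^{8\eta^2t_j^2/L}$ on the sample. With \eqref{eq.weights}, this gives the first bound if $8\eta^2\leq1/4$.

Next, $F_L=Z_1+\sum_{\ell>2L}\mu_\ell Z_\ell$, where $|\mu_\ell|\leq3u^{-1}(2\eta\sqrt{L/\mb})^\ell$ because $\sum_j|w_j|\leq3$. For $\ell>2L$ we have $\nu_\ell\leq(2\mb/L)^\ell$, so \eqref{eq.hermite} gives
\[
\|[F_L]-[Z_1]\|\leq\sqrt{L\mb}\,\Big(N(L/\mb)^L+\sqrt N\Big)\cdot\frac3\eta\sum_{\ell>2L}(3A\eta)^\ell.
\]
For small $\eta$, the last factor is at most $18A(3A\eta)^{2L}\leq e^{-10L}$.
\end{proof}

Together with the choice $W=0$, these two kernels cover all regimes.

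\begin{theorem}\label{thm.cert}
Whp, every feasible point of \eqref{eq.sdp} satisfies
\begin{equation}\label{eq.key}
\langle D,X-\Xs\rangle\geq\sum_{i\not\sim j}\Big(H_{ij}-\frac{2m}n-C\tb\Big)X_{ij}.
\end{equation}
\end{theorem}

\begin{proof}
Work on $\mathcal E$. We will find a number $0\leq\beta\leq C\tb$ and a symmetric matrix $K$ such that
\begin{equation}\label{eq.K}
\|[Z_1]+K\|\leq Cn\tb,\qquad K_{ij}\geq-\beta,\qquad\frac1n\sum_{j'\in b}K_{ij'}\leq\beta\qquad\text{for all }i,j,b.
\end{equation}
This suffices. Indeed, each diagonal block of $K$ then has absolute row sums at most $3n\beta$, and hence norm at most $3n\beta$. The diagonal entries of $G$ are at most $m+7n\tb$ by \eqref{eq.norms} and \eqref{eq.elem}. So $W=K^\circ$ satisfies $G+W\preceq(m+Cn\tb)I$, and the entries of $PWP$ are at least $-4\beta$ by \eqref{eq.PWP}. Parts (b) and (c) of Lemma~\ref{lem.det} then give \eqref{eq.key}.

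\emph{Case 1: $k\geq\min\{\mb,n\}$.} Let $L=\lceil\max\{q(\mb),\log(k/n)\}\rceil$, so that $1\leq L\leq\mb$. Take $K=-[F_L]$ and $\beta=C\sqrt{L\mb}$. The function $t\mapsto t(10+\log(\mb/t))$ is increasing on $(0,\mb]$. With $y=\mb/\log k\geq1$, its value at $q(\mb)$ is at least $q(\mb)\log(e^{10}y)\geq\log k$. Hence $e^{-10L}(L/\mb)^L\leq1/k$. Also $e^{-10L}\leq\sqrt{n/k}$, so Lemma~\ref{lem.clip} gives $\|[Z_1]+K\|\leq2n\sqrt{L\mb}$. It remains to check that $L\mb\leq C\tb^2$. If $\mb\leq k$, this holds because $L\leq Cq(\mb)+\log(1+k/n)$. If $\mb>k\geq n$, it holds because $L\leq C\log(1+k/n)$.

\emph{Case 2: $k<\min\{\mb,n\}$ and $k\leq\sqrt{\mb/\Lambda}$.} Here $\tb\geq c(k+\sqrt{\mb k/n})$, so $K=0$ and $\beta=0$ work by \eqref{eq.hermite}.

\emph{Case 3: $k<\min\{\mb,n\}$ and $k>\sqrt{\mb/\Lambda}$.} Let $\rho=\eta\min\{k^{-1/2},\sqrt{\Lambda/\mb}\}$ for a small constant $\eta$. Take $\beta=1/\rho\leq C\tb$ and $K=\beta[M_{-\rho}-1]$. Since $\Lambda\leq\log N$, positivity of $M_{-\rho}$ and Lemma~\ref{lem.real} give the last two conditions in \eqref{eq.K} whp. By \eqref{eq.hermite} and \eqref{eq.series},
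\[
\|[Z_1]+K\|\leq\beta\sum_{\ell\geq2}\rho^\ell\|[Z_\ell]\|\leq C\beta\Big(\rho^2N+\sqrt N\,e^{2A^2\eta^2\Lambda}\Big)\leq C\beta\Big(n+\sqrt{N(e+n/k)}\Big)\leq C\beta n.\qedhere
\]
\end{proof}

\section{Finding a better primal point}\label{sec.primal}

In this section we assume $m\geq\log N$, so that $\mb=m$. We show that the SDP can gain an amount of order $\vartheta$ per point by fitting the noise. The first lemma completes a nonnegative, positive semidefinite matrix to a feasible point.

\begin{lemma}\label{lem.complete}
Let $\eta\in(0,1/4]$ and $k\geq4/\eta^2$. Whp, for every $Y\succeq0$ with $Y\geq0$ and
\[
Y_{ii}\leq\frac{1-\eta}n,\qquad\sum_{j\neq i}Y_{ij}\leq1-\frac1n-\eta\qquad\text{for all }i,
\]
there is a feasible $X$, with all diagonal entries equal to $1/n$, such that
\[
\frac1N\langle D,X-\Xs\rangle\leq\Delta_+^2+C\Delta_+\sqrt{\log k}+C\sqrt{\frac mn}-\frac2N\langle[Z_1],Y\rangle.
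\]
\end{lemma}

\begin{proof}
Let $\delta_i=1-1/n-\sum_{j\neq i}Y_{ij}\in[\eta,1]$ and $s_0=\sum_i\delta_i\geq\eta N\geq4$. For $s\in[s_0,2s_0]$, the smaller root $v_i(s)$ of $v-v^2/s=\delta_i$ is continuous in $s$ and lies in $[\delta_i,2\delta_i]$. So we may choose $s$ with $\sum_iv_i(s)=s$. The matrix $vv^\top/s$ then has off-diagonal row sums $\delta_i$, diagonal entries at most $4/(\eta N)\leq\eta/n$, and trace at most $2$. Adding a nonnegative diagonal matrix to $Y+vv^\top/s$ therefore gives a feasible $X$ with diagonal $1/n$.

Since $X$ and $\Xs$ have the same diagonal and the same row sums,
\[
\langle D,X-\Xs\rangle=\sum_{i,j}X_{ij}\Big(\|\gamma_{a(i)}-\gamma_{a(j)}\|^2+4\langle\gamma_{a(i)}-\gamma_{a(j)},g_i\rangle\Big)-2\langle[Z_1],X-\Xs\rangle.
\]
The variables $\max_b\langle\gamma_{a(i)}-\gamma_b,g_i\rangle$ are independent, with second moments at most $C\Delta_+^2\log k$. By Chebyshev's inequality, the sum is whp at most $N(\Delta_+^2+C\Delta_+\sqrt{\log k})$. On $\mathcal E$ we have $\langle[Z_1],vv^\top/s\rangle\geq-C\sqrt{Nm}$. Finally, $\langle[Z_1],\Xs\rangle$ has mean zero and variance at most $2km$, so whp it is at most $\sqrt{Nkm}=N\sqrt{m/n}$.
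\end{proof}

Each of $\vartheta_1,\vartheta_2,\vartheta_3$ requires its own $Y$. For $\vartheta_1$ we use a nonnegative, positive definite polynomial on the sphere, in the spirit of the linear programming bounds of \cite{DGS}.

\begin{lemma}\label{lem.poly}
Suppose $m\leq N$, and let $L$ be an integer with $1\leq L\leq\min\{d,1+\frac1{64}\log N\}$. Put
\[
\tau=\sqrt{L/d},\quad f(t)=(1+t/\tau)^{2L},\quad t_{ij}=\frac{\langle g_i,g_j\rangle}{\|g_i\|\|g_j\|},\quad Y_{ij}=\frac{f(t_{ij})}{\EE f(t_{12})},\quad\mu=m\,\EE[t_{12}Y_{12}].
\]
Then $Y\succeq0$, $Y\geq0$, $Y_{ii}\leq(1+1/\tau)^{2L}$ and $\mu\geq\sqrt{Ld}/4$. Whp, all off-diagonal row sums of $Y$ are $(1+o(1))N$, and $\langle[Z_1],Y\rangle=(1+o(1))N^2\mu$.
\end{lemma}

\begin{proof}
Write $t=t_{12}$. The polynomial $f$ is nonnegative, and $\EE f(t)\geq1$ by Jensen's inequality. With the Schur product theorem, this gives the first three claims.

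The odd moments of $t$ vanish, and $\EE t^{2j+2}=\frac{2j+1}{m+2j}\EE t^{2j}$. Thus $\EE f(t)=\sum_{j=0}^L\alpha_j$ and $\EE[tf(t)]=\sum_{j=0}^{L-1}\beta_j$, where
\[
\alpha_j=\binom{2L}{2j}\frac{\EE t^{2j}}{\tau^{2j}},\qquad
\beta_j=\binom{2L}{2j+1}\frac{\EE t^{2j+2}}{\tau^{2j+1}}=\frac{2L-2j}{\tau(m+2j)}\,\alpha_j=\frac{\tau(2j+2)}{2L-2j-1}\,\alpha_{j+1}.
\]
For $j\leq L/2$ we have $\beta_j\geq\alpha_jL/(2\tau m)$. For $j>L/2$ we have $\beta_{j-1}\geq\tau\alpha_j\geq\alpha_jL/(\tau m)$. Each $\beta_j$ is used at most twice here, so $\mu\geq L/(4\tau)=\sqrt{Ld}/4$.

The moment formula also gives $\EE e^{\lambda t}\leq e^{\lambda^2/(2m)}$, so $\EE f(t)^4\leq\EE e^{8L|t|/\tau}\leq2e^{32L}\leq C\sqrt N$. For fixed $i$, the entries $Y_{ij}$ with $j\neq i$ are iid with mean $1$. By \eqref{eq.MZ} with $p=4$ and a union bound, whp all their averages are within $N^{-1/10}$ of $1$.

Finally, $\langle[Z_1],Y\rangle=\sum_{i\neq j}\|g_i\|\|g_j\|t_{ij}Y_{ij}$. The variables $t_{ij}$ with $i<j$ are pairwise independent, and they are independent of the norms. Whp the norms satisfy \eqref{eq.norms} and $\sum_{i\neq j}\|g_i\|\|g_j\|=(1+o(1))N^2m$. Given such norms, the sum has mean $(1+o(1))N^2\mu$ and variance at most $CN^2m^2\|t\|_{L^4}^2\|f(t)\|_{L^4}^2\leq CN^{9/4}m=o(N^4)$. Chebyshev's inequality completes the proof.
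\end{proof}

For $\vartheta_2$ and $\vartheta_3$ we reuse the kernels of Section~\ref{sec.dual}. The construction for $\vartheta_3$ parallels the use of entrywise transformations of a noise matrix by Hajek, Wu and Xu~\cite{HWX} in the hidden community problem.

\begin{theorem}\label{thm.primal}
Suppose $k\geq64$. Whp there is $Y\succeq0$ with $Y\geq0$ such that
\[
Y_{ii}\leq Ck\quad\text{and}\quad\sum_{j\neq i}Y_{ij}\leq2N\quad\text{for all }i,\qquad\langle[Z_1],Y\rangle\geq cN^2\vartheta.
\]
\end{theorem}

\begin{proof}
Since $d\geq\log k$, we have $\log k\leq C\vartheta_1$. If $m>N$, then $\vartheta_3\geq c\min\{\sqrt m,k\}\geq c(\vartheta_1+\vartheta_2)$. If $m<k\Lambda$, then $\vartheta_2\leq\sqrt d\leq C\vartheta_1$. It therefore suffices to prove the claim with $\vartheta$ replaced by $\vartheta_1$ when $m\leq N$, by $\vartheta_2$ when $k\Lambda\leq m\leq N$, and by $\vartheta_3$ in general. We work on $\mathcal E$.

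\emph{The term $\vartheta_1$.} Apply Lemma~\ref{lem.poly} with $L=\max\{1,\lfloor q(d)/64\rfloor\}$. Then $\mu\geq c\vartheta_1$ and $Y_{ii}\leq(4d/L)^L$. If $L=1$, this is at most $4k$. Otherwise, put $y=d/\log k$ and $\lambda=\log(e+y)$. Since $t\log(4d/t)$ is increasing on $(0,d]$,
\[
L\log\frac{4d}L\leq\frac{\log k}{64\lambda}\log(256y\lambda)\leq\frac{6+2\lambda}{64\lambda}\log k\leq\log k.
\]

\emph{The term $\vartheta_2$.} Let $L=\lfloor\Lambda\rfloor\leq m/k$. Lemma~\ref{lem.clip} gives
\[
R:=\|[F_L]-[Z_1]\|\leq\sqrt{Lm}\,e^{-10L}\big(NL/m+\sqrt N\big).
\]
Since $e^{-10L}\leq\min\{1,k/n\}$, we have $R\leq2k\sqrt{Lm}$. Since $L\leq m\leq N$, we also have $R\leq2Le^{-10L}N\leq N/100$. Let $\beta=C\sqrt{Lm}+m/k$, with $C$ from Lemma~\ref{lem.clip}, and take
\[
Y=11^\top+\beta^{-1}\big([F_L]+(8m+R)I\big).
\]
Its off-diagonal entries lie in $[0,2]$, and its diagonal entries are at most $Ck$. It is positive semidefinite because $[Z_1]\succeq-8mI$. The nuclear norm of $[Z_1]$ is at most $2\Tr(G)\leq16Nm$, and whp $\|[Z_1]\|_F^2\geq0.9N^2m$ by Chebyshev's inequality. Since $\beta\leq N/32$ for large $N$,
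\[
\langle[Z_1],Y\rangle\geq-8Nm+\frac{0.9N^2m-16NmR}{\beta}\geq\frac{N^2m}{4\beta}\geq cN^2\vartheta_2.
\]

\emph{The term $\vartheta_3$.} Choose $\rho>0$ with $\rho^2m=\eta\log(1+k/n)$, for a small constant $\eta$. Then $\rho^2\leq\eta$. By the second inequality in \eqref{eq.hermite} and by \eqref{eq.series}, the smallest eigenvalue of $[M_\rho]=11^\top-I+\sum_{\ell\geq1}\rho^\ell[Z_\ell]$ is at least $-1-2\sqrt N\sqrt{k/n}\geq-3k$. So $Y=[M_\rho]+3kI$ is nonnegative and positive semidefinite, and Lemma~\ref{lem.real} bounds its row sums.

Now $\langle[Z_1],Y\rangle=\sum_{i\neq j}\psi(g_i,g_j)$ with $\psi=Z_1M_\rho$. We have $\EE\psi(x,g_2)=\rho\|x\|^2$, and $\EE\psi(g_1,g_2)^2\leq CmN^{1/50}$ by Lemma~\ref{lem.real}. So the sum has mean $N(N-1)\rho m$ and variance at most $C(N^3\rho^2m+N^{2+1/50}m)$. As $\rho^2m\geq c/N$, Chebyshev's inequality shows that whp it is at least $N^2\rho m/2=\sqrt\eta\,N^2\vartheta_3/2$.
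\end{proof}

\section{Proofs of main results}\label{sec.proofs}

It remains to estimate the coefficients $H_{ij}$ in \eqref{eq.key}. The residuals $r_i$ are independent of the centroids. Hence, given the centroids, each $\xi_{ib}$ is $\mathcal N(0,1-1/n)$. Put $s_{ab}^2:=\Delta_{ab}^2+2m/n$.

\begin{lemma}\label{lem.H}
Let $\kappa=C\sqrt{\log N/n}$, so that $\kappa\leq C\sqrt{\log k}$. Whp the following hold for all $a\neq b$, $i\in a$ and $j\in b$. If $y\geq0$ and $\xi_{ib}+\xi_{ja}\leq y$, then
\begin{equation}\label{eq.H1}
H_{ij}-2m/n\geq\Delta_{ab}^2-2s_{ab}\kappa-2(s_{ab}+\kappa)y.
\end{equation}
If in addition $\Delta\geq\Delta_0$ and $y=u\sqrt{2\log N}$ with $u\leq4$, then
\begin{equation}\label{eq.H2}
H_{ij}-2m/n\geq\Delta_{ab}^2-(u+C/\sqrt n)\Delta_{ab}\Delta_0.
\end{equation}
\end{lemma}

\begin{proof}
We have $c_a-c_b\sim\mathcal N(\gamma_a-\gamma_b,\frac2nI)$ and $\EE h_{ab}^2=s_{ab}^2$. By Gaussian concentration, whp $|h_{ab}-s_{ab}|\leq\kappa$ for all pairs, which gives \eqref{eq.H1}. The definition of $\Delta_0$ is equivalent to $\Delta_0^4=8(\Delta_0^2+2m/n)\log N$. So if $\Delta_{ab}\geq\Delta_0$, then $s_{ab}\sqrt{8\log N}\leq\Delta_{ab}\Delta_0$. Together with $8\log N\leq\Delta_0^2$, this gives \eqref{eq.H2}.
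\end{proof}

\begin{lemma}\label{lem.local}
Suppose every center has another center at distance exactly $\Delta$, and $\Delta^2\leq(1-\frac1n-\epsilon)\Delta_0^2$. Then whp $\Xs$ does not solve \eqref{eq.sdp}.
\end{lemma}

\begin{proof}
For each $a$, fix $b(a)$ with $\Delta_{a,b(a)}=\Delta$. Given the centroids, the vector $(\xi_{i,b(a(i))})_i$ is $\mathcal N(0,P)$, so it is independent of the centroids. Its correlations are nonpositive. By Slepian's inequality, its largest coordinate $\xi$ is whp at least $(1-o(1))\sqrt{2(1-1/n)\log N}$. Let $a$ be the cluster of that coordinate, and let $b=b(a)$. By independence and Gaussian concentration, whp $h_{ab}\leq s_{ab}+(\log N)^{1/4}$.

Each $R_t$ has rank at most $n-1$, and $\sum_t\|R_t\|_F^2$ is $\chi^2$ with $m(N-k)$ degrees of freedom. Hence whp $\max_t\|R_t\|\geq\sqrt m-1$. If $\Xs$ solves \eqref{eq.sdp}, then Theorem~\ref{thm.quoted}(a) gives $s_{ab}\geq y+\sqrt{y^2+2m/n}$ for $y=\xi-(\log N)^{1/4}-1$. Squaring yields
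\[
\Delta^2\geq2y^2+2y\sqrt{y^2+2m/n}\geq\Big(1-\frac1n-o(1)\Big)\Delta_0^2,
\]
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.approx}]
(a) As in \cite{FC}, we bound the error by a sum of one-point terms. Suppose $\Delta^2\geq C_1\vartheta$ with $C_1$ large. By \eqref{eq.elem}, $\sigma\geq C_1\log k/4$. With $\theta=\Delta_{ab}^2/\Delta^2\geq1$, we have $\Delta_{ab}^4/s_{ab}^2\geq\theta\sigma$. Hence $2s_{ab}\kappa\leq\Delta_{ab}^2/4$ and $\kappa\leq s_{ab}$. For $i\in a$, put $f_{ib}=(4s_{ab}\xi_{ib}-\Delta_{ab}^2/8)_+$. Then \eqref{eq.H1}, with $y=(\xi_{ib})_++(\xi_{ja})_+$, shows that the coefficient of $X_{ij}$ in \eqref{eq.key} is at least $\Delta^2/4-f_{ib}-f_{ja}$. Since the rows of $X$ sum to $1$, whp every solution satisfies
\[
\off(X)\leq\frac8{\Delta^2}\sum_i\sum_{b\neq a(i)}f_{ib}.
\]
The Gaussian tail bound gives $\EE f_{ib}\leq\Delta^2\theta e^{-\theta\sigma/2048}\leq\Delta^2e^{-\sigma/2048}$. So the right-hand side has mean at most $8Nke^{-\sigma/2048}\leq Ne^{-\sigma/4096}$, and Markov's inequality gives the claim.

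(b) Apply Lemma~\ref{lem.complete} with $\eta=1/4$ to $Y/(CN)$, where $Y$ comes from Theorem~\ref{thm.primal}. We have $\log k\leq\vartheta$ and $\sqrt{m/n}\leq\vartheta/\sqrt{\log k}$. So if $k$ is large enough and $\Delta_+^2/\vartheta$ is small enough, whp every solution $X$ satisfies $\langle D,X-\Xs\rangle\leq-c_1N\vartheta$, for an absolute constant $c_1>0$.

Put $\xi_i=\max_{b\neq a(i)}|\xi_{ib}|$. Given the centroids, $(\sum_i\xi_i^2)^{1/2}$ is a $1$-Lipschitz function of the residuals, with mean at most $C\sqrt{N\log k}$. Thus whp $\sum_i\xi_i^2\leq CN\log k$. Also $s_{ab}+\kappa\leq C\vartheta/\sqrt{\log k}$. Now \eqref{eq.key}, \eqref{eq.H1} and the Cauchy--Schwarz inequality give
\[
c_1N\vartheta\leq C\vartheta\sum_{i\not\sim j}\Big(1+\frac{\xi_i+\xi_j}{\sqrt{\log k}}\Big)X_{ij}\leq C\vartheta\Big(\off(X)+\sqrt{N\off(X)}\Big),
\]
and so $\off(X)\geq cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
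The hypotheses imply that $n/k\to\infty$, $\mb=m=o(n)$, $m^2=o(N)$ and $\Delta_0^2=o(\sqrt k)$.

For the first claim, let $\rho=k^{-1/2}$ and $W=\rho^{-1}[M_{-\rho}-1]^\circ$. By Lemma~\ref{lem.real} and \eqref{eq.PWP}, the entries of $PWP$ are at least $-(1+o(1))\sqrt k$. Moreover,
\[
G+W=(G-G^\circ)+\rho[Z_2]^\circ+E^\circ,\qquad E:=\rho^{-1}\sum_{\ell\geq3}(-\rho)^\ell[Z_\ell].
\]
The first term is block diagonal with Wishart blocks, and its norm is $O(n+m)=O(n)$. Since $\rho^2m=o(\Lambda)$, \eqref{eq.hermite} and \eqref{eq.series} give
\[
\|E^\circ\|\leq2\|E\|\leq C\big(n+\sqrt{kN}\,(n/k)^{o(1)}\big)=o(n\sqrt k).
\]
Next, $[Z_2]^\circ\preceq(Z_2(g_i,g_j))_{i,j}$, since the diagonal blocks of the latter matrix are positive semidefinite. That matrix is the Gram matrix of the vectors $(\phi_\alpha(g_i))_{|\alpha|=2}$. These are centered, have identity covariance, and lie in dimension $\binom{m+1}2=o(N)$. They have bounded fourth moments by hypercontractivity, and squared norms $O(m^2)$ by \eqref{eq.diag}. By Theorem~\ref{thm.quoted}(c), their Gram matrix has norm $(1+o(1))N$. Altogether, with probability $1-o(1)$, $G+W\preceq(1+o(1))n\sqrt k\,I$.

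Whp all $\xi_{ib}\leq2\sqrt{2\log N}$, and then \eqref{eq.H2} gives $H_{ij}\geq(1-o(1))\Delta^2$. By Lemma~\ref{lem.det},
\[
\langle D,X-\Xs\rangle\geq\big((1-o(1))\Delta^2-(4+o(1))\sqrt k\big)\off(X),
\]
which is positive for all feasible $X\neq\Xs$.

For the second claim, take $Y$ from Lemma~\ref{lem.poly} with $L=1$. Then $Y_{ii}\leq(1+\sqrt k)^2$ and $\mu=2\sqrt k/(1+k/m)$. Apply Lemma~\ref{lem.complete} with $\eta=\epsilon/4$ to $(1-2\eta)Y/N$. We obtain a feasible $X$ with
\[
\frac1N\langle D,X-\Xs\rangle\leq\big((2-\epsilon)^2-(4-2\epsilon)+o(1)\big)\sqrt k<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(a) By \eqref{eq.lowdim}, $\tb\leq\vartheta+C\Delta_0\sqrt\vartheta$. So for $C_\epsilon$ large, the term $C\tb$ in \eqref{eq.key} is at most $\epsilon\Delta^2/12$. By Lemma~\ref{lem.det}(a), it suffices to show that whp, every feasible $X$ satisfies
\begin{equation}\label{eq.goal}
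\sum_{i\not\sim j}(H_{ij}-2m/n)X_{ij}\geq\frac{\epsilon\Delta^2}{8}\off(X).
\end{equation}
Put $\eta=\epsilon/20$ and $\delta=\eta^2/5$.

Suppose first that $k>N^\delta$. Then $\Delta_0^2\leq C\vartheta/\delta$ by \eqref{eq.elem}, so $\Delta_0/\Delta$ is as small as we wish when $C_\epsilon$ is large. Whp all $\xi_{ib}\leq2\sqrt{2\log N}$, and then \eqref{eq.H2} with $u=4$ gives $H_{ij}-2m/n\geq\Delta^2/2$. This proves \eqref{eq.goal}.

Now suppose that $k\leq N^\delta$, so that $n\geq\sqrt N$. By a union bound, whp all $\xi_{ib}\leq(1+\eta)\sqrt{2\log N}$. Call the pair $(i,b)$ exposed if $\xi_{ib}>\eta\sqrt{2\log N}$. The expected number of exposed pairs is at most $NkN^{-\eta^2}\leq nN^{-3\delta}$, so whp there are at most $nN^{-\delta}$ of them. Let $S_{ij}=1$ if $i\not\sim j$ and both $(i,a(j))$ and $(j,a(i))$ are exposed, and let $S_{ij}=0$ otherwise. The row sums of $S$ are at most $nN^{-\delta}$, so Lemma~\ref{lem.det}(d) gives $\langle S,X\rangle\leq3N^{-\delta}\off(X)$.

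If $i\not\sim j$ and $S_{ij}=0$, then \eqref{eq.H2} with $u=1+2\eta$ gives
\[
H_{ij}-\frac{2m}n\geq\Delta_{ab}^2\Big(1-\frac{1+3\eta}{\sqrt{1+\epsilon}}\Big)\geq\frac{\epsilon\Delta^2}6.
\]
If $S_{ij}=1$, then \eqref{eq.H2} with $u=2+2\eta$ gives $H_{ij}-2m/n\geq\Delta_{ab}^2-3\Delta_{ab}\Delta_0\geq-\frac94\Delta^2$. In both cases $H_{ij}-2m/n\geq(\epsilon/6-3S_{ij})\Delta^2$. So the left-hand side of \eqref{eq.goal} is at least $(\epsilon/6-9N^{-\delta})\Delta^2\off(X)$, as required.

(b) If $\Delta^2\leq(1-\frac1n-\epsilon)\Delta_0^2$, place the centers along a line with spacing $\Delta$ and apply Lemma~\ref{lem.local}. Now suppose $\Delta^2\leq c\vartheta$. If $m<\log N$, or if $k$ is smaller than the constant in Theorem~\ref{thm.approx}(b), then $\vartheta\leq C\Delta_0^2$. For small $c$ this gives $\Delta^2\leq\Delta_0^2/4$, and Lemma~\ref{lem.local} applies with $\epsilon=1/4$. Otherwise, a maximal $1$-separated subset of the ball of radius $3$ has at least $3^m\geq k$ points. Rescaling $k$ of them gives a configuration with separation $\Delta$ and $\Delta_+\leq6\Delta$. For small $c$, Theorem~\ref{thm.approx}(b) shows that whp $\Xs$ is not a solution.
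\end{proof}

\end{document}
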